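\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An elementary construction of spectrum-reducing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a $C_0$-semigroup on a Banach space. Batty and Geyer showed that $A$ extends, together with its commutant, to a generator on a larger space whose spectrum is the approximate point spectrum of $A$. They deduced this from a theorem of Read on bounded operators. We give a direct proof which uses only Cauchy's inequalities, the maximum principle and the first properties of semigroups. It includes Read's theorem as a special case and provides an explicit bound for the resolvent of the extension. The same construction gives Batty and Geyer's version of Arens's theorem.
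\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a bounded operator on a Banach space $X$. Approximate eigenvectors of $U$ persist in every extension of $U$, so no extension can remove a point of the approximate point spectrum $\sap(U)$ from the spectrum. The method of Arens \cite{Are} removes any one point outside $\sap(U)$. Answering a question of Bollob\'as, Read showed that all these points can be removed at once, first for commutative Banach algebras \cite{Rea84} and then for operators \cite{Rea88}; see also M\"uller \cite{Mu88}, \cite{Mu03}.

\begin{theorem}[Read]\label{read}
Every $U\in\B(X)$ has a bounded extension $V$, on a Banach space $Y\supseteq X$, with $\sigma(V)=\sap(U)$.
\end{theorem}

Batty and Geyer \cite[Theorem 4.1]{BG} obtained the following form of this result for unbounded operators. The terminology is explained in Section \ref{prelim}.

\begin{theorem}[Batty and Geyer]\label{main}
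Suppose that $A$ generates a $C_0$-semigroup on $X$. One can find a Banach space $Y\supseteq X$, an operator $B$ on $Y$ and an isometric unital algebra homomorphism $\varphi:\{A\}'\to\B(Y)$ such that
\begin{enumerate}[\rm(a)]
\item $B$ generates a $C_0$-semigroup and is an outer extension of $A$,
\item $\varphi(W)$ extends $W$ for each $W\in\{A\}'$, and $\varphi(R(\lambda,A))=R(\lambda,B)$ for each $\lambda\in\rho(A)$,
\item $\sigma(B)=\sap(A)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BG} applies Theorem \ref{read} to a resolvent of $A$, extracts the homomorphism from Read's proof, passes to the subspace on which the extended semigroup is strongly continuous, and finishes with a spectral mapping theorem. The difficulty is thus contained in Read's theorem. As we recall them, the proofs of Read and M\"uller work on a shrinking sequence of neighbourhoods of $\sap(U)$. They obtain estimates on these by a limiting argument and analytic continuation, and choose the constants defining the norm inductively. It is observed in \cite{BG} that Read's argument yields no resolvent bounds.

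Here we prove Theorem \ref{main} without assuming any extension theorem. The space $Y$ is a completion of the $X$-valued rational functions with poles outside $\sap(A)$, modulo the relation $z=A$, and its norm is given by a formula. The one substantial point is that $X$ embeds isometrically. This is Lemma \ref{key}, which is proved by choosing a nearly extremal test function and applying Cauchy's inequality to it. There is no ultrapower, analytic continuation or inductive choice of norms. The argument applies directly to the unbounded operator, and strong continuity on $Y$ is automatic. Section \ref{prelim} contains the quotient construction, and Section \ref{point} applies it to recover the other extension theorem for generators, \cite[Theorem 3.2]{BG}. Theorem \ref{main} is proved in Section \ref{reduce}.

Several ingredients have earlier sources. Adjoining inverses formally and factoring out the relations is the method of Arens, which Read, M\"uller, and Batty and Geyer also follow. Obtaining an approximate eigenvector of differentiation at a point of extremal growth of an entire function is the idea of the Wiman--Valiron method \cite{Hay}, and our exponentials are the normalised kernels of the Fock space. Lemma \ref{key} is akin to the lower bounds of Davis and Rosenthal \cite{DR} for operator equations, and is dual in spirit to the theorems of Allan \cite{All} and Leiterer \cite{Lei} on holomorphic solutions. None of those results is used. The contribution of this note is the explicit weight \eqref{weight} and the proof of Lemma \ref{key}.

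\section{Preliminaries}\label{prelim}

Banach spaces are complex and non-zero, and $Y\supseteq X$ means that $Y$ contains $X$ isometrically. For an operator $A$ on $X$ we write $R(\lambda,A)=(\lambda-A)^{-1}$ and
\[
b(\lambda)=\inf\{\|(\lambda-A)x\| : x\in D(A),\ \|x\|=1\}\qquad(\lambda\in\C).
\]
The function $b$ is Lipschitz, and $\sap(A)$ is its zero set. The commutant $\{A\}'$ consists of those $W\in\B(X)$ which leave $D(A)$ invariant and commute with $A$ there. An extension $B$ of $A$ is \emph{outer} if $D(B)\cap X=D(A)$.

From now on $A$ generates a $C_0$-semigroup $T$ on $X$. We need only the following standard facts \cite[Chapters I and II]{EN}. A generator is closed and densely defined. A bounded operator commuting with a $C_0$-semigroup lies in the commutant of its generator. A locally bounded semigroup which is strongly continuous on a dense subspace is a $C_0$-semigroup.

Given a non-empty set $\Omega\subseteq\C$, let $\cR$ be the space of $X$-valued rational functions of $z$ which are bounded at infinity and have all their poles in $\Omega$. It is spanned by the functions $(\mu-z)^{-n}x$, where $\mu\in\Omega$, $n\ge0$ and $x\in X$, and it contains $X$ as the constants. Let $\cD$ be the span of those with $x\in D(A)$, and let $\cD_0=\{s\in\cD:s(\infty)=0\}$. Operators on $X$ act on these functions pointwise. In particular, $J:=(z-A)\cD_0$ is a subspace of $\cR$.

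\begin{proposition}\label{quot}
Let $N$ be a seminorm on $\cR$, and $\kappa:\Omega\to(0,\infty)$, and assume that
\begin{enumerate}[\rm(i)]
\item $N(x)=\|x\|$ and $N(Wr)\le\|W\|N(r)$ for $x\in X$, $W\in\B(X)$, $r\in\cR$,
\item $N\big((\mu-z)^{-1}r\big)\le\kappa(\mu)N(r)$ for $\mu\in\Omega$, $r\in\cR$,
\item $N\big(x+(z-A)s\big)\ge\|x\|$ for $x\in X$, $s\in\cD_0$.
\end{enumerate}
Then there are $Y$, $B$ and $\varphi$ as in Theorem \ref{main}, satisfying {\rm(a)} and {\rm(b)}, such that $\Omega\subseteq\rho(B)$ and $\|R(\mu,B)\|\le\kappa(\mu)$ for $\mu\in\Omega$.
\end{proposition}

\begin{proof}
Let $Y$ be the Hausdorff completion of $\cR/J$ in the quotient seminorm, and let $[r]$ be the image of $r$ in $Y$. By (i) and (iii), $x\mapsto[x]$ is isometric, and we identify $x$ with $[x]$. The space $J$ is invariant under each $W\in\{A\}'$ and under multiplication by $(\mu-z)^{-1}$. Hence
\[
\varphi(W)[r]=[Wr],\qquad R_\mu[r]=[(\mu-z)^{-1}r]\qquad(\mu\in\Omega)
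\]
define operators on $Y$ with $\|\varphi(W)\|\le\|W\|$ and $\|R_\mu\|\le\kappa(\mu)$. The map $\varphi$ is a unital homomorphism, and it is isometric because $\varphi(W)$ extends $W$.

Put $S(t)=\varphi(T(t))$. Each map $x\mapsto[(\mu-z)^{-n}x]$ is bounded and intertwines $T$ with $S$, and the ranges of these maps span a dense subspace of $Y$. It follows that $S$ is a $C_0$-semigroup, that $[\cD]$ is dense, and that the generator $B$ of $S$ satisfies $B[s]=[As]$ for $s\in\cD$. Since $S$ extends $T$ and $X$ is closed in $Y$, the extension $B$ is outer.

Let $r\in\cD$. For $\mu\in\Omega$ the function $s=(\mu-z)^{-1}r$ belongs to $\cD_0$, so
\[
(\mu-B)R_\mu[r]=[(\mu-z)s]+[(z-A)s]=[r].
\]
As $B$ is closed, $R_\mu$ maps $Y$ into $D(B)$ and $(\mu-B)R_\mu=I$. Moreover $R_\mu$ commutes with $S$, and so with $B$. Thus $R_\mu=R(\mu,B)$. For $\lambda\in\rho(A)$ we have $(\lambda-B)\varphi(R(\lambda,A))[r]=[r]$, and the same reasoning gives $\varphi(R(\lambda,A))=R(\lambda,B)$.
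\end{proof}

\section{A lower bound at one point}\label{point}

When $\Omega$ is a single point, Arens's norm and his telescoping estimate give \cite[Theorem 3.2]{BG} at once. This section is not needed for Theorem \ref{main}.

\begin{theorem}[Batty and Geyer]\label{arens}
Suppose that $c>0$ and $\|Ax\|\ge c\|x\|$ for all $x\in D(A)$. Then there are $Y$, $B$ and $\varphi$ as in Theorem \ref{main}, satisfying {\rm(a)} and {\rm(b)}, such that $B$ is invertible, $\|B^{-1}\|\le c^{-1}$ and $\sigma(B)\subseteq\sigma(A)$.
\end{theorem}

\begin{proof}
Take $\Omega=\{0\}$ and $N\big(\sum_j z^{-j}x_j\big)=\sum_j c^{-j}\|x_j\|$. Conditions (i) and (ii) of Proposition \ref{quot} hold with $\kappa(0)=c^{-1}$. If $s=\sum_{j\ge1}z^{-j}y_j\in\cD_0$, then
\begin{align*}
N\big(x+(z-A)s\big)&=\|x+y_1\|+\sum_{j\ge1}c^{-j}\|y_{j+1}-Ay_j\|\\
&\ge\|x+y_1\|+\sum_{j\ge1}\big(c^{1-j}\|y_j\|-c^{-j}\|y_{j+1}\|\big)\\
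&=\|x+y_1\|+\|y_1\|\ge\|x\|.
\end{align*}
So the proposition applies. The inclusion of spectra follows from (b).
\end{proof}

\section{Reduction to the approximate point spectrum}\label{reduce}

Now let $\Omega=\C\setminus\sap(A)$, and let $\cO$ be the space of scalar holomorphic functions on this open set. For $r\in\cR$ and $f\in\cO$, let $\la r,f\ra\in X$ be the sum of the residues of $fr$ in $\Omega$. It is a finite combination of values and derivatives of $f$ at the poles of $r$. So for each $r$ there are a compact set $L\subseteq\Omega$ and a constant $C$ with
\begin{equation}\label{compact}
\|\la r,f\ra\|\le C\max_L|f|\qquad(f\in\cO).
\end{equation}
If $r(\infty)=0$, then partial fractions show that $\la r,1\ra=(zr)(\infty)$.

For $z\in\C$ and $k\ge1$ define
\begin{gather*}
d(z)=\min\big\{\operatorname{dist}(z,\sap(A)),\ e^{-|z|^2/4}\big\},\\
\delta_k=\frac{2}{\sqrt k}+\sup\Big\{d(\lambda): b(\lambda)<\frac4{\sqrt k}\Big\},\qquad
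\gamma_k=\delta_1\cdots\delta_{k-1},
\end{gather*}
where $\operatorname{dist}(z,\emptyset)=\infty$, $\sup\emptyset=0$ and $\gamma_1=1$. Then $0<d\le1$ on $\Omega$. For each $\varepsilon>0$ the set $\{d\ge\varepsilon\}$ is compact and contained in $\Omega$, so $b$ is bounded away from zero on it. Hence $\delta_k\to0$, and by the ratio test
\begin{equation}\label{weight}
w(z)=\sum_{k\ge1}\sqrt k\,\gamma_k\,d(z)^{-3k}
\end{equation}
defines a continuous function $w:\Omega\to[1,\infty)$.

\begin{lemma}\label{key}
For each $s\in\cD$ there exists $h\in\cO$ such that $|h|\le w$ and
\[
\|\la(z-A)s,h\ra\|\ge\|\la s,1\ra\|.
\]
\end{lemma}

\begin{proof}
Write $u(f)=\la s,f\ra\in D(A)$; we may assume that $u(1)\ne0$. For all $f\in\cO$ and $\lambda\in\C$,
\begin{equation}\label{split}
\la(z-A)s,f\ra=(\lambda-A)u(f)+u\big((z-\lambda)f\big).
\end{equation}
We shall choose $f$ and $\lambda$ so that the first term on the right dominates the second.

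\smallskip\noindent\emph{Choice of $f$ and $\lambda$.}
For $k\ge1$ and $\zeta\in\C$, let $e_{k,\zeta}(z)=\exp\big(\zeta z-|\zeta|^2/(2k)\big)$, so that $|e_{k,\zeta}(z)|\le e^{k|z|^2/2}\le d(z)^{-2k}$ on $\Omega$. Put
\[
m_k=\sup\big\{\|u(p\,e_{k,\zeta})\| : \zeta\in\C,\ p\in\cO,\ |p|\le d^{-k}\big\}.
\]
Then $m_1\ge\|u(1)\|>0$. By \eqref{compact}, $m_k$ is finite and grows at most geometrically, so $\gamma_km_k\to0$. Hence there is a first index $k$ with $\delta_km_{k+1}<m_k$, and for this index
\begin{equation}\label{first}
\|u(1)\|\le m_1\le\gamma_km_k.
\end{equation}
Fix this $k$, and choose $\zeta$ and $p$ as in the definition of $m_k$ so that $f=p\,e_{k,\zeta}$ satisfies
\begin{equation}\label{extremal}
\|u(f)\|>\max\big\{\delta_km_{k+1},\ \tfrac34m_k\big\}.
\end{equation}
Let $\lambda=\bar\zeta/k$.

\smallskip\noindent\emph{The second term is small.}
For $t\in\C$, the function $e^{t(z-\lambda)}e_{k,\zeta}$ equals $e_{k,\zeta+t}$ times the constant
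\[
\exp\Big(\frac{|\zeta+t|^2-|\zeta|^2}{2k}-t\lambda\Big),
\]
whose modulus is $e^{|t|^2/(2k)}$. Given $q\in\cO$, apply Cauchy's inequality on the circle $|t|=\sqrt k$ to the derivative at $0$ of the entire function $t\mapsto u\big(q\,e^{t(z-\lambda)}e_{k,\zeta}\big)$. Since $\sqrt e<2$, we obtain
\begin{equation}\label{cauchy}
\big\|u\big((z-\lambda)q\,e_{k,\zeta}\big)\big\|\le\frac2{\sqrt k}\,\sup_{\eta\in\C}\|u(q\,e_{k,\eta})\|.
\end{equation}
In particular, $\|u((z-\lambda)f)\|\le2m_k/\sqrt k$.

\smallskip\noindent\emph{The first term is large.}
We claim that
\begin{equation}\label{claim}
\|u(f)\|\le\Big(\frac2{\sqrt k}+d(\lambda)\Big)m_{k+1}.
\end{equation}
Since $e_{k,\eta}=\exp\big(-\frac{|\eta|^2}{2k(k+1)}\big)e_{k+1,\eta}$, any $q\in\cO$ with $|q|\le d^{-k-1}$ satisfies
\begin{equation}\label{next}
\|u(q\,e_{k,\eta})\|\le\exp\Big(-\frac{|\eta|^2}{2k(k+1)}\Big)m_{k+1}\le m_{k+1}\qquad(\eta\in\C).
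\end{equation}
If $d(\lambda)=e^{-|\lambda|^2/4}$, take $q=p$ and $\eta=\zeta$ in \eqref{next}. As $|\zeta|=k|\lambda|$, this gives $\|u(f)\|\le d(\lambda)m_{k+1}$. Otherwise $d(\lambda)=|\lambda-a|$ for some $a\in\sap(A)$. Then $q=p/(z-a)$ belongs to $\cO$, $|q|\le d^{-k-1}$, and
\[
f=(z-\lambda)q\,e_{k,\zeta}+(\lambda-a)q\,e_{k,\zeta},
\]
so \eqref{claim} follows from \eqref{cauchy} and \eqref{next}.

Comparing \eqref{claim} with \eqref{extremal}, we see that $2/\sqrt k+d(\lambda)>\delta_k$. By the definition of $\delta_k$, this forces $b(\lambda)\ge4/\sqrt k$. Now \eqref{split} and \eqref{extremal} give
\[
\|\la(z-A)s,f\ra\|\ge\frac4{\sqrt k}\cdot\frac34m_k-\frac2{\sqrt k}m_k=\frac{m_k}{\sqrt k}.
\]
Since $|f|\le d^{-3k}$, the function $h=\sqrt k\,\gamma_kf$ satisfies $|h|\le w$. By \eqref{first}, it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r\in\cR$, let
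\[
N(r)=\|r(\infty)\|+\sup\big\{\|\la r,f\ra\| : f\in\cO,\ |f|\le w\big\},
\]
which is finite by \eqref{compact}. We check the conditions of Proposition \ref{quot}. Condition (i) is immediate, because constants have no residues.

For (ii), let $\mu\in\Omega$. Take a closed disc in $\Omega$ with centre $\mu$ and radius $\varepsilon\in(0,1]$, and let $M\ge1$ be the maximum of $w$ on it. If $f\in\cO$ and $|f|\le w$, write $f=f(\mu)+(z-\mu)g$ with $g\in\cO$. Then $|g|\le2Mw/\varepsilon$; this is clear outside the disc, and on the disc the maximum principle gives $|g|\le2M/\varepsilon$. The function $(z-\mu)^{-1}r$ vanishes at infinity, and
\[
\la(z-\mu)^{-1}r,f\ra=f(\mu)\,r(\infty)+\la r,g\ra.
\]
Thus (ii) holds with $\kappa(\mu)=2M/\varepsilon$.

For (iii), let $x\in X$ and $s\in\cD_0$. The value of $x+(z-A)s$ at infinity is $x+\la s,1\ra$, so Lemma \ref{key} gives
\[
N\big(x+(z-A)s\big)\ge\|x+\la s,1\ra\|+\|\la s,1\ra\|\ge\|x\|.
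\]

The proposition now provides $Y$, $B$ and $\varphi$ satisfying (a) and (b), with $\sigma(B)\subseteq\sap(A)$. Conversely $\sap(A)\subseteq\sap(B)\subseteq\sigma(B)$, because $B$ extends $A$.
\end{proof}

\begin{remarks}
1. A bounded operator $U$ generates a $C_0$-semigroup. For $A=U$ we have $\cD=\cR$ and hence $B=\varphi(U)$. So we have also proved Theorem \ref{read}, together with the isometric extension of the commutant.

\smallskip\noindent
2. The proof shows that
\[
\|R(\mu,B)\|\le\frac2\varepsilon\max_{|z-\mu|\le\varepsilon}w(z)
\]
whenever $0<\varepsilon\le1$ and $\varepsilon<\operatorname{dist}(\mu,\sap(A))$. The right-hand side depends on $A$ only through its lower bounds $b(\lambda)$. We make no claim that it is sharp. In particular $w$ grows at infinity, so this estimate does not give the uniform bound along $i\mathbb{R}$ sought in \cite[Open Question 4.4]{BG}.
\end{remarks}

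\end{document}
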